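\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PsAut}{\operatorname{PsAut}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Bg}{\operatorname{Big}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
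\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cox rings and log canonical cusps]{Cox rings of Calabi--Yau varieties uniformize log canonical cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Calabi--Yau variety with finitely generated class group which is a Morrison--Kawamata dream space. We show that its Cox ring, although usually not Noetherian, has a Noetherian quotient by the pseudo-automorphism group. More precisely, a finite extension of this group acts on $\operatorname{Cox}(X)$, and the invariants of the completed Cox ring form the completed local ring of a normal analytic singularity of dimension $\dim X+\rho(X)$. Away from a proper analytic subset, the points of the singularity are orbits in $\operatorname{Spec}\operatorname{Cox}(X)$. We prove that the singularity is log canonical for a natural boundary. Conversely, if the ring of invariants is Noetherian, then the cone conjecture holds for the rational hull of the effective cone. For a Wehler type hypersurface $F=0$, we obtain a hypersurface singularity with tangent cone $F=0$.
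\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Hu and Keel \cite{HK00}, the birational geometry of a Mori dream space $X$ is governed by one affine variety, the spectrum of its Cox ring. The singularity of this variety at the origin reflects the global geometry of $X$. It is log terminal exactly when $X$ is of Fano type \cite{GOST15}, and log canonical exactly when $X$ is of Calabi--Yau type \cite{KO15}.

A Calabi--Yau manifold with infinite birational automorphism group is not a Mori dream space. The Morrison--Kawamata cone conjecture (see \cite{Tot10}) predicts that this group accounts for the whole failure of finiteness. Choi, Li, Li and Zhou \cite{CLLZ25} axiomatized this behavior in the notion of a \emph{Morrison--Kawamata dream space}. Oda, Y\'a\~nez and Z\'u\~niga \cite{OYZ26} began the study of the Cox rings of these spaces. They extended the GIT construction of Hu and Keel and wrote the Cox ring as a double limit of finitely generated algebras. For Wehler type hypersurfaces, they gave a presentation with infinitely many generators and relations, and studied $F$-purity as a counterpart of log canonicity.

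This leaves open whether a Calabi--Yau variety has a \emph{single} Noetherian ring, with an actual singularity, that plays the part of the Cox ring of a Mori dream space. We construct such a ring for every Calabi--Yau variety with finitely generated class group in this class.

\medskip
We work with klt Calabi--Yau pairs $(X,\Delta)$ over $\cc$ with finitely generated class group. We call such a pair a \emph{dream pair} if $X$ is a Morrison--Kawamata dream space and the cone conjecture holds for the group $\PsAut(X,\Delta)$; see Definition~\ref{def:pair}. For $\Delta=0$, this just means that $X$ is a Morrison--Kawamata dream space. If moreover $X$ is terminal, the group is $\Bir(X)$. Examples include K3 surfaces and Wehler type hypersurfaces \cite{CO15,Yan22}. By \cite{Xu26,GLSW24}, they include all rationally connected klt Calabi--Yau pairs of dimension at most three, and those of any dimension if good minimal models exist.

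An infinite group has few invariants in $\Cox(X)$, so we pass to the completion
\[
\widehat{\Cox}(X):=\prod_{L\in\Cl(X)}H^0(X,L).
\]
Let $G$ be a group of automorphisms of $\Cox(X)$ permuting the graded pieces, and let $s$ be homogeneous. If the orbit of $s$ is finite in each degree, we can form the invariant \emph{Poincar\'e series}
\[
\Theta(s):=\sum_{s'\in G\cdot s}s'.
\]
Our first main result describes the ring of all invariants.

\begin{introthm}\label{thm:main}
Let $(X,\Delta)$ be a dream pair of dimension $n$ and Picard rank $\rho$. There is an extension $G$ of $\PsAut(X,\Delta)$ by a finite group, acting on $\Cox(X)$, for which all Poincar\'e series are defined and the ring $A:=\widehat{\Cox}(X)^G$ has the following properties.
\begin{enumerate}
\item $A$ is a normal complete Noetherian local domain of dimension $n+\rho$. It is topologically generated by finitely many Poincar\'e series.
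\item $A$ is the completed local ring of a normal complex space $Z$ at a point $o$, and every Poincar\'e series is a holomorphic function on $Z$.
\item Let $Z_\infty\subsetneq Z$ be the common zero set of the $\Theta(s)$ with $s$ of big degree. For every $\zeta\in Z\setminus Z_\infty$ there is exactly one $G$-orbit of complex points of $\Spec\Cox(X)$ at which every Poincar\'e series converges absolutely to its value at $\zeta$.
\end{enumerate}
\end{introthm}

We call $(Z,o)$ a \emph{cusp} of $(X,\Delta)$. The model is the theory of Hilbert modular cusps and their generalizations \cite{BB66,Tsu83}. There the local ring consists of the series supported on the lattice points of a convex cone that are invariant under a discrete group. In Theorem~\ref{thm:main}, the cone is $\Eff(X)$ and the coefficient at a lattice point $L$ is a section of $L$. Other log canonical singularities with large fundamental groups were constructed in \cite{Kol11,FM23}.

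The cone conjecture is also necessary. Let $\Eff^+(X)$ be the convex hull of the rational pseudo-effective classes.

\begin{introthm}\label{thm:converse}
Let $(X,\Delta)$ be a klt Calabi--Yau pair with finitely generated class group. Let $G$ be a group of lifts to $\Cox(X)$ which maps onto $\PsAut(X,\Delta)$ with finite kernel. If $\widehat{\Cox}(X)^G$ is Noetherian, then $\PsAut(X,\Delta)$ acts on $\Eff^+(X)$ with a rational polyhedral fundamental domain.
\end{introthm}

Thus, if good minimal models exist and $\Eff(X)=\Eff^+(X)$, the cone conjecture is equivalent to a Noetherian property.

\medskip
As an application, we compute a cusp for the varieties considered in \cite{OYZ26}. Let $m,r\ge2$, and let $X=\{F=0\}$ be a \emph{Wehler type hypersurface}, that is, a very general hypersurface of multidegree $(2,\dots,2,r+1)$ in $(\pp^1)^m\times\pp^r$. Denote the coordinates by $x_{k0},x_{k1}$ and $y_0,\dots,y_r$. In place of the infinitely many relations of $\Cox(X)$, the cusp has one equation.

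\begin{introthm}\label{thm:wehler}
For a Wehler type hypersurface, one can take $G\cong\Bir(X)$ in Theorem~\ref{thm:main}. The functions $\Theta(x_{ki})$ and $y_j$ then embed $(Z,o)$ in $(\cc^{2m+r+1},0)$ as a hypersurface with equation
\[
F+(\text{terms of higher degree})=0 .
\]
\end{introthm}

Finally, we extend the log canonicity theorem of Kawamata and Okawa \cite{KO15} to all dream pairs. The variety $X$ reappears in a log canonical place.

\begin{introthm}\label{thm:lc}
In the situation of Theorem~\ref{thm:main}, the volume form of $(X,\Delta)$ induces an effective $\qq$-divisor $B$ near $o$ such that $(Z,B)$ is log canonical. This pair has a log canonical place with center $o$ that is birational to $(X/H)\times\pp^{\rho-1}$, where $H\subset\PsAut(X,\Delta)$ is the finite subgroup acting trivially on $N^1(X)$.
\end{introthm}

The first difficulty is to construct $G$. Each pseudo-automorphism lifts to $\Cox(X)$, but only up to an element of a torus, and relations need not lift (see \cite{HT22} for finite groups). Moreover, a Poincar\'e series is defined only if the lifts fixing a degree act on it with finite orbits. We solve both problems, for every klt Calabi--Yau pair, by normalizing sections with a Mahler measure. It is built from the complex and $p$-adic volume forms of $X$, in the spirit of \cite{Bat99,LB17}. The Noetherian property then comes from initial forms supported on a Dirichlet domain, as in Looijenga's invariant theory of infinite Weyl groups \cite{Loo80}.

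\begin{remark}
We do not prove new cases of the cone conjecture. As in \cite{OYZ26}, it is a hypothesis. The group $G$ depends on choices, and we do not describe the points of $\Spec\Cox(X)$ lying over $Z_\infty$.
\end{remark}

\section{Preliminaries}

\begin{definition}\label{def:pair}
In this paper, a \emph{klt Calabi--Yau pair} $(X,\Delta)$ consists of a $\qq$-factorial complex projective variety and an effective $\qq$-divisor such that $(X,\Delta)$ is klt and $K_X+\Delta\sim_\qq0$. We always assume that $\Cl(X)$ is finitely generated. The group $\PsAut(X,\Delta)$ consists of the birational self-maps that are isomorphisms in codimension one and preserve $\Delta$.

The pair is a \emph{dream pair} if $X$ is a Morrison--Kawamata dream space in the sense of \cite[Definition~1.2]{CLLZ25} and $\Eff(X)=\PsAut(X,\Delta)\cdot\Pi$ for a rational polyhedral cone $\Pi$.
\end{definition}

For $\Delta=0$, the second condition follows from the first by \cite[Theorem~1.6]{CLLZ25}. We write $n=\dim X$, $\rho=\rho(X)$ and $d=n+\rho$.

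\begin{remark}
To simplify notation, we assume that $\Lambda:=\Cl(X)$ is torsion-free. In general, take $\Lambda=e\Cl(X)$, where $e$ kills the torsion, and apply the arguments below to the $\Lambda$-graded subring of $\Cox(X)$. Then enlarge $G$ by the finite group $\Hom(\Cl(X)/\Lambda,\cc^*)$. The invariants of the enlarged group in the full completed Cox ring are the ones we compute. For Theorem~\ref{thm:converse}, note that enlarging $G$ in this way replaces the ring of invariants by a direct summand, which is still Noetherian.
\end{remark}

Choose divisors $D_1,\dots,D_\rho$ whose classes form a basis of $\Lambda$. For $L=\sum l_i[D_i]$, put $D_L=\sum l_iD_i$ and $t^L=\prod t_i^{l_i}$. Then
\[
R:=\Cox(X)=\bigoplus_{L\in\Lambda}R_L\subset\cc(X)[\Lambda],
\qquad R_L=H^0(X,D_L)\,t^L .
\]
This is the ring of regular functions on a torus bundle $\mathcal T$ over the smooth locus of $X$. It is the intersection of $\cc(X)[\Lambda]$ with discrete valuation rings, one for each prime divisor of $X$. In particular, $R$ is completely integrally closed. For a cone $\sigma$, we write $R(\sigma)=\bigoplus_{L\in\sigma}R_L$.

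\begin{lemma}\label{lem:fg}
If $(X,\Delta)$ is a dream pair and $\sigma\subset\Eff(X)$ is a rational polyhedral cone, then $R(\sigma)$ is finitely generated.
\end{lemma}

\begin{proof}
This is standard. By \cite[Theorem~1.4]{CLLZ25} and the existence of good minimal models, $\sigma$ is a finite union of rational polyhedral cones, on each of which one birational contraction preserves sections and makes all rational classes semiample. Section rings of finitely many semiample divisors are finitely generated \cite[Lemma~2.8]{HK00}.
\end{proof}

For $\gamma\in\PsAut(X,\Delta)$, choose a homomorphism $L\mapsto u_L\in\cc(X)^*$ such that $\gamma_*D_L=D_{\gamma L}+\divv(u_L)$. The formula
\[
ft^L\longmapsto(f\circ\gamma^{-1})\,u_L\,t^{\gamma L}
\]
defines an automorphism of $\cc(X)[\Lambda]$ preserving $R$, which we call a \emph{lift} of $\gamma$. The lifts form a group $\mathcal G$, with an exact sequence
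\[
1\longrightarrow T:=\Hom(\Lambda,\cc^*)\longrightarrow\mathcal G\longrightarrow\PsAut(X,\Delta)\longrightarrow1 .
\]
Let $\Gamma$ be the image of $\PsAut(X,\Delta)$ in $\GL(\Lambda)$. It acts properly discontinuously on the big cone $\Bg(X)$ and on the open dual cone.

Fix a primitive linear form $\xi\colon\Lambda\to\mathbb Z$ that is positive on $\overline{\Eff}(X)\setminus\{0\}$ and has trivial stabilizer in $\Gamma$. On $\overline{\Eff}(X)$, the form $\xi$ is comparable to a norm. We choose the basis so that $\xi(D_1)=1$ and $\xi(D_i)=0$ for $i>1$. Set
\[
\Pi_\xi:=\{L\in\Eff^+(X)\mid \xi(\gamma L)\ge\xi(L)\text{ for all }\gamma\in\Gamma\}.
\]

\begin{theorem}[{\cite[4.1, 4.14 and 4.15]{Loo14}}]\label{thm:loo}
The following are equivalent:
\begin{enumerate}
\item $\Gamma\cdot\Pi\supset\Bg(X)$ for some rational polyhedral cone $\Pi\subset\Eff^+(X)$;
\item $\Gamma$ has finitely many orbits on the extreme points of the convex hull of $\Bg(X)\cap\Lambda$.
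\end{enumerate}
In this case, $\Gamma\cdot\Pi=\Eff^+(X)$, the group $\Gamma$ is finitely presented, and $\Pi_\xi$ is a rational polyhedral fundamental domain.
\end{theorem}

For a dream pair, it follows that $\Pi_\xi\subset\Eff(X)$ and that $R(\Pi_\xi)$ is finitely generated.

The completion $\Rh=\prod_LR_L$ is a domain on which $\mathcal G$ acts. Grouping terms by the value of $\xi$, we may write it as a product of finite-dimensional spaces indexed by $j\ge0$. For $0\ne a\in\Rh$, let $\nu(a)$ be the least $j$ that occurs in $a$, and let $\ini(a)\in R$ be the corresponding component. Then $\nu$ is a valuation, $\ini$ is multiplicative, and both extend to $\Frac\Rh$.

Finally, fix a coordinate ball $U\subset X$ whose closure lies in the smooth locus and avoids the supports of $\Delta$ and of the $D_i$.

\begin{definition}\label{def:adm}
A subgroup $G\subset\mathcal G$ is \emph{admissible} if:
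\begin{enumerate}
\item[(a)] $G\to\PsAut(X,\Delta)$ is surjective with finite kernel;
\item[(b)] for each $L$, the stabilizer $G_L$ acts on $R_L$ through a finite group;
\item[(c)] there is $C>0$ such that, for each homogeneous $s\in R$, the numbers $C^{-\xi(L)}\sup_U|f|$ are bounded as $ft^L$ runs over $G\cdot s$.
\end{enumerate}
\end{definition}

By (b), an orbit $G\cdot s$ has the same finite number of elements in every degree that it meets. Hence $\Theta(s)$ is defined. Admissibility is preserved under conjugation by $T$.

\section{Lifting pseudo-automorphisms to the Cox ring}

In this section, $(X,\Delta)$ is any klt Calabi--Yau pair. Choose a rational $\ell$-canonical form $\omega$ with $\divv\omega=-\ell\Delta$. Let $\mu$ be the probability measure on $X(\cc)$ proportional to $|\omega|^{2/\ell}$. The \emph{Mahler measure} of $f\in\cc(X)^*$ is
\[
M(f):=\exp\int_X\log|f|\,d\mu .
\]
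We denote by $\mu_\infty\subset\cc^*$ the group of roots of unity.

\begin{lemma}\label{lem:mahler}
Each element of $\PsAut(X,\Delta)$ multiplies $\omega$ by a root of unity. Moreover, there is a $\PsAut(X,\Delta)$-invariant homomorphism
\[
\pi\colon\cc(X)^*\longrightarrow\cc^*/\mu_\infty
\]
which is the quotient map on $\cc^*$ and satisfies $|\pi(f)|=M(f)$.
\end{lemma}

\begin{proof}
Take finitely many $\gamma_i\in\PsAut(X,\Delta)$ and $f_i\in\cc(X)^*$. We have $\gamma_i^*\omega=c_i\omega$ for constants $c_i$. Choose a log resolution $\widetilde X$ of $\Delta$ and of the divisors of the $f_i$. Let $k\subset\cc$ be a finitely generated field over which all these data, the components of the normal crossing divisor, and a point of $\widetilde X$ are defined.

Embed $k$ in a local field $k_v$. The form $\omega$ defines a nonzero measure $\mu_v$ on $\widetilde X(k_v)$, for which proper subvarieties are negligible. In local coordinates, the klt condition shows that $\mu_v$ is finite and that each $\log|f_i|_v$ is integrable. Since $\gamma_i$ is an isomorphism between dense open subsets, comparing total masses gives $|c_i|_v=1$. So $\gamma_i$ preserves $\mu_v$. If
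\[
c=\prod_i\frac{f_i\circ\gamma_i}{f_i}
\]
is a constant, then integrating $\log|c|_v$ gives $|c|_v=1$. By \cite[Lemma~4.1]{Tit72}, an element of $k^*$ that has absolute value one under every embedding in a local field is a root of unity. This applies to the $c_i$ and to $c$.

Let $N\subset\cc(X)^*$ be the subgroup generated by all quotients $(f\circ\gamma)/f$. We have shown that $\cc^*/\mu_\infty\to\cc(X)^*/N\mu_\infty$ is injective. Its source is divisible, so it has a retraction $\pi_0$. The homomorphism $M$ is invariant and satisfies $M(c)=|c|$ on constants. Hence $\pi=\pi_0M/|\pi_0|$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:sup}
There is $C>0$ such that $\sup_U|f|\le C^{\xi(L)}M(f)$ for all $L$ and all nonzero $ft^L\in R_L$.
\end{lemma}

\begin{proof}
Let $p\colon\widetilde X\to X$ be a log resolution with K\"ahler form $\kappa$. Let $\psi_i$ be the logarithm of the norm of the canonical section of $p^*D_i$ for a smooth metric. The divisor $\divv f+p^*D_L$ is effective. Therefore $\varphi=\log|f|+\sum l_i\psi_i$ satisfies $dd^c\varphi\ge-C_1\xi(L)\kappa$, with $C_1$ independent of $L$ and $f$.

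The $\kappa$-plurisubharmonic functions with supremum zero are bounded in every $L^q$, $q<\infty$ (see \cite[Chapter~8]{GZ17}). Since the pair is klt, $\mu$ has density in $L^{1+\epsilon}$. H\"older's inequality gives $\sup\varphi\le\int\varphi\,d\mu+C_2\xi(L)$. The $\psi_i$ are $\mu$-integrable and bounded over $U$, and the lemma follows.
\end{proof}

Extend $\pi$ and $M$ to nonzero homogeneous elements of $\cc(X)[\Lambda]$ by $\pi(ft^L)=\pi(f)$ and $M(ft^L)=M(f)$. Define
\[
\widetilde G:=\{g\in\mathcal G\mid\pi\circ g=\pi\}.
\]

\begin{proposition}\label{prop:lift}
The group $\widetilde G$ maps onto $\PsAut(X,\Delta)$, and the kernel is the torsion subgroup of $T$. Every finitely generated subgroup of $\widetilde G$ satisfies conditions \textup{(b)} and \textup{(c)} of Definition~\ref{def:adm}. The kernel $H$ of $\PsAut(X,\Delta)\to\Gamma$ is finite.
\end{proposition}

\begin{proof}
For $g\in\mathcal G$, the homomorphism $(\pi\circ g)/\pi$ is trivial on $\cc(X)^*$. It is thus a homomorphism $\Lambda\to\cc^*/\mu_\infty$, and it lifts to some $\tau\in T$. Then $g\tau^{-1}\in\widetilde G$. This proves surjectivity, and the description of the kernel is immediate. As $\widetilde G$ preserves $M$, condition (c) follows from Lemma~\ref{lem:sup}.

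Suppose that $g\in\widetilde G$ fixes $L$. Each eigenvalue $\lambda$ of $g$ on $R_L$ satisfies $\pi(\lambda)=1$, so it is a root of unity. The powers of $g$ are bounded on $R_L$ by Lemma~\ref{lem:sup}. Hence $g$ acts on $R_L$ with finite order.

A finitely generated subgroup $G\subset\widetilde G$ is defined, together with $X$ and the $D_i$, over a finitely generated field $k$. The image of $G_L$ is then a torsion subgroup of some $\GL_N(k)$. Only finitely many roots of unity have degree at most $N$ over $k$, so this subgroup has bounded exponent. It is finite by Burnside's theorem, which proves (b).

Finally, let $L$ be very ample. Its stabilizer in $\PsAut(X,\Delta)$ is a closed subgroup of $\operatorname{PGL}(R_L)$. We have seen that all its elements have finite order. So it is finite, and it contains $H$.
\end{proof}

\begin{corollary}\label{cor:adm}
Every dream pair has an admissible group.
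\end{corollary}

\begin{proof}
By Theorem~\ref{thm:loo} and the finiteness of $H$, the group $\PsAut(X,\Delta)$ has a finite presentation. Lift the generators to $\widetilde G$. The relators become torsion elements of $T$, so they lie in the finite normal subgroup $T[N]$ for some $N$. The group $G$ generated by the lifts and by $T[N]$ meets $T$ in $T[N]$. It is admissible by Proposition~\ref{prop:lift}.
\end{proof}

If $G$ satisfies (a), we write $G_0$ for the finite kernel of $G\to\Gamma$. The stabilizer in $G$ of a big class is finite. Its order is bounded independently of the class, because finite subgroups of $\GL(\Lambda)$ have bounded order.

\section{Invariant theory for Morrison--Kawamata dream spaces}

From now on, except in the proof of Theorem~\ref{thm:converse}, $(X,\Delta)$ is a dream pair, $G$ is any admissible group, and $A=\Rh^G$. Let $\gr A\subset R$ be the subalgebra spanned by the initial forms of elements of $A$. It is the associated graded ring of $A$ for the valuation $\nu$.

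\begin{proposition}\label{prop:gr}
The algebra $\gr A$ is finitely generated, and $R(\Pi_\xi)$ is a finite extension of it. Moreover, $\Frac(\gr A)=(\Frac R)^{G_0}$. In particular, $\dim\gr A=d$.
\end{proposition}

\begin{proof}
The set of degrees occurring in an element of $A$ is $\Gamma$-invariant. Those with least value of $\xi$ therefore lie in $\Pi_\xi$. Thus $\gr A\subset R(\Pi_\xi)$.

Let $s\in R_L$ with $L\in\Pi_\xi$. Let $s=s_1,\dots,s_q$ be the elements of $G\cdot s$ with $\nu=\xi(L)$. All other elements of the orbit have larger value of $\nu$. For $j\ge1$, the power sum $s_1^j+\dots+s_q^j$ is therefore either zero or the initial form of the invariant series $\sum_{s'\in G\cdot s}(s')^j$. By Newton's identities, the polynomial $\prod_i(w-s_i)$ has coefficients in $\gr A$. So $R(\Pi_\xi)$ is integral over $\gr A$. As $R(\Pi_\xi)$ is finitely generated, the extension is finite, and $\gr A$ is finitely generated by the Artin--Tate lemma.

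Clearly $\gr A\subset R^{G_0}$. If $L$ is in the interior of $\Pi_\xi$, then $\xi(\gamma L)>\xi(L)$ for all $\gamma\neq1$, since $\xi$ has trivial stabilizer. So every $s\in R_L^{G_0}$ is the initial form of $\Theta(s)$. Interior classes are big. Hence any homogeneous element of $\cc(X)[\Lambda]^{G_0}$ is a quotient of two sections whose degrees are interior to $\Pi_\xi$. Multiplying both by the other $G_0$-conjugates of the denominator makes them invariant. This proves the statement on fraction fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Each $a=\sum a_L\in A$ is the sum of the series $\Theta(a_L)$, with one $L$ taken from each $\Gamma$-orbit. Only finitely many of them contribute to $\ini(a)$. We can therefore choose finite sums of Poincar\'e series $a_1,\dots,a_N$, with $\nu(a_i)>0$, whose initial forms generate $\gr A$.

Give $z_i$ the weight $\nu(a_i)$. For $0\neq a\in A$, there is a weighted homogeneous polynomial $Q$ of weight $\nu(a)$ such that $\nu(a-Q(a_1,\dots,a_N))>\nu(a)$. Iterating shows that
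\[
\cc[[z_1,\dots,z_N]]\longrightarrow A,\qquad z_i\longmapsto a_i,
\]
is surjective. It also shows that the ideal $\{\nu\ge j\}$ is generated by the monomials in the $a_i$ of weight at least $j$. Thus $A$ is a complete Noetherian local domain. With $w=\max\nu(a_i)$, its maximal ideal satisfies $\{\nu\ge wj\}\subset\mathfrak m^j\subset\{\nu\ge j\}$. Comparing Hilbert functions gives $\dim A=\dim\gr A=d$.

To prove normality, let $0\ne y\in\Frac A$ be integral over $A$. There is $c\ne0$ with $cy^k\in\Rh$ for all $k\ge0$. Then $\ini(c)\ini(y)^k\in R$ for all $k$. Since $R$ is completely integrally closed, $\ini(y)\in R$. The element $y_1=y-\ini(y)$ again satisfies $cy_1^k\in\Rh$, and $\nu(y_1)>\nu(y)$. Continuing in this way, we get $y\in\Rh$. As $y$ is invariant, it lies in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We first find $N>0$ such that $R_{NL}^{G_L}\ne0$ for every big $L\in\Lambda$. By \cite{BCHM10}, $L$ has a minimal model $X'$. The pair $(X',\Delta')$ is klt Calabi--Yau, and the push-forward $L'$ is a nef and big Weil divisor whose multiples have the same sections as those of $L$. By \cite[Corollary~1.4]{Bir23}, $|N_0L'|$ defines a birational map for some $N_0$ depending only on $n$ and the coefficients of $\Delta$. The product of the $G_L$-conjugates of a section of $N_0L$ is invariant. Since $|G_L|$ is bounded, a suitable power of this product has degree $NL$, with $N$ independent of $L$.

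Suppose that $L_1,L_2,\dots$ are extreme points of the convex hull of $\Bg(X)\cap\Lambda$, in pairwise distinct $\Gamma$-orbits. Choose $0\ne s_j\in R_{NL_j}^{G_{L_j}}$. The degrees occurring in $\Theta(s_j)$ form the orbit $\Gamma\cdot NL_j$. Since $\Rh^G$ is Noetherian, some $\Theta(s_j)$ lies in the ideal generated by the previous ones. Looking at degree $NL_j$, we find $i<j$ and $\gamma\in\Gamma$ such that $NL_j-N\gamma L_i$ is effective.

The class $L'=L_j-\gamma L_i\in\Lambda$ is thus nonzero and pseudo-effective. Both $L_j+L'$ and $L_j-L'=\gamma L_i$ lie in $\Bg(X)\cap\Lambda$. This contradicts the extremality of $L_j$. We conclude by Theorem~\ref{thm:loo}.
\end{proof}

\section{Uniformization of the cusp}

Let $x_1,\dots,x_n$ be coordinates on $U$ vanishing at its center. Consider the domain
\[
V:=U\times\{|t_1|<\delta\}\times\prod_{i>1}\{|t_i-1|<1/2\},
\]
with the $d$ coordinates $u=(x_1,\dots,x_n,t_1,t_2-1,\dots,t_\rho-1)$. The exponent of $t_1$ in $t^L$ is $\xi(L)$. Taylor expansion therefore embeds $\Rh$ in $\cc[[u]]$, and $\nu$ becomes the order of vanishing along $t_1=0$. We call an element of $\Rh$ \emph{convergent} if it lies in $\cc\{u\}$.

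By Definition~\ref{def:adm}(c), we can fix $\delta$ so small that the following holds for every homogeneous $s$: the numbers $2^{\nu(s')}\sup_V|s'|$, for $s'\in G\cdot s$, are bounded. The number of effective classes with $\xi\le j$ grows polynomially in $j$. Hence
\begin{equation}\label{eq:sum}
\sum_{s'\in G\cdot s}\ \sup_V|s'|<\infty .
\end{equation}
In particular, all Poincar\'e series belong to the algebra $H^\infty(V)$ of bounded holomorphic functions.

\begin{theorem}[Gabrielov \cite{Gab73}; see \cite{BCR21}]\label{thm:gab}
Let $\phi\colon\cc\{z\}\to\cc\{u\}$ be a homomorphism of convergent power series rings, with completion $\hat\phi$. If $\dim\cc[[z]]/\ker\hat\phi$ equals the generic rank of the Jacobian matrix of $\phi$, then so does $\dim\cc\{z\}/\ker\phi$.
\end{theorem}

\begin{proposition}\label{prop:an}
The convergent elements of $A$ form a normal analytic local algebra $\cO$ with completion $A$.
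\end{proposition}

\begin{proof}
Define $\phi$ by $z_i\mapsto a_i$. Then $\cc[[z]]/\ker\hat\phi=A$ has dimension $d$. By Proposition~\ref{prop:gr}, some $d$ of the $a_i$ have algebraically independent initial forms. The Jacobian determinant of these forms is nonzero, and it is the lowest term in $t_1$ of the Jacobian determinant of those $a_i$. So the generic rank is $d$.

By Theorem~\ref{thm:gab}, the image $\cO$ of $\phi$ is an analytic domain of dimension $d$. Its completion is a domain of dimension $d$ that surjects onto $A$, so it equals $A$. Consequently $\cO$ is normal.

If $a\in\mathfrak m$ is convergent, add it to the list $a_1,\dots,a_N$. The same argument gives an analytic algebra $\cO'\supset\cO$ with the same completion. This forces $\cO'=\cO$, so $a\in\cO$.
\end{proof}

Let $(Z,o)\subset(\cc^N,0)$ be the germ with local ring $\cO$. Let $\Phi=(a_1,\dots,a_N)$ be the map of germs $(V,0)\to(Z,o)$. It has generic rank $d$.

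\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
We divide the proof into three steps.

\medskip
\emph{Step 1. A common domain for the Poincar\'e series.}
Let $\mathfrak A\subset H^\infty(V)$ be the closed unital subalgebra generated by the Poincar\'e series. Each coefficient in the $t_1$-expansion of an element of $\Rh$ lies in a fixed finite-dimensional space, and $G$-invariance is a system of linear conditions on these coefficients. Both properties pass to uniform limits. Thus $\mathfrak A\subset\cO$ by Proposition~\ref{prop:an}.

Let $Z_1\supset Z_2\supset\cdots$ be a fundamental system of connected normal neighborhoods of $o$. Let $\mathfrak A_k$ be the set of elements of $\mathfrak A$ that extend to a holomorphic function on $Z_k$ bounded by $k$. These sets are convex and symmetric, and they cover $\mathfrak A$. They are closed by Montel's theorem. By Baire's theorem, some $\mathfrak A_k$ contains a ball about $0$. We set $Z=Z_k$. All elements of $\mathfrak A$ are then holomorphic on $Z$, which proves (2). Evaluation at a point $\zeta\in Z$ is a character of the Banach algebra $\mathfrak A$, so it has norm one.

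\medskip
\emph{Step 2. Existence of the orbit.}
Let $I\subset R$ be the ideal spanned by the sections of big degree. Big classes have finite stabilizers. By \eqref{eq:sum}, the map $b\mapsto(gb)_{g\in G}$ therefore embeds $I$ in the Banach algebra $\ell^1(G,H^\infty(V))$, with componentwise multiplication. Let $\mathfrak B$ be the closure of $I$. Summing the components gives a bounded linear map $\mathfrak B\to\mathfrak A$.

Fix $\zeta\in Z\setminus Z_\infty$. Composing with evaluation at $\zeta$ gives a bounded functional $\tau$ on $\mathfrak B$, with
\[
\tau(b)=\Bigl(\sum_{g\in G}gb\Bigr)(\zeta)\qquad(b\in I).
\]
Since $\zeta\notin Z_\infty$, there is $b_0\in I$ with $\tau(b_0)\ne0$.

For a Poincar\'e series $a=\Theta(s)$ and $b\in I$, the series $ab=\sum_{s'\in G\cdot s}s'b$ converges absolutely in $\mathfrak B$. Indeed,
\[
\sum_{s'}\|s'b\|\le\Bigl(\sum_{s'}\sup_V|s'|\Bigr)\|b\| .
\]
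As $a$ is invariant, $\tau(ab)=a(\zeta)\tau(b)$. Let $\mathfrak J$ be the closed span of all elements $ab-a(\zeta)b$. It is an ideal of $\mathfrak B$ on which $\tau$ vanishes.

We claim that $b_0$ has positive spectral radius in $\mathfrak B/\mathfrak J$. Otherwise, $|\tau(b_0^k)|^{1/k}\to0$, and
\[
h(w)=-\sum_{k\ge1}\tau(b_0^k)\frac{w^k}{k}
\]
is entire. The product $\prod_{g}(1-w\,gb_0)$ is an entire function of $w$ with values in $\mathfrak A$, by Newton's identities. Its value at $\zeta$ is $e^{h(w)}$. Therefore
\[
\operatorname{Re}h(w)\le\sum_{g\in G}\log\bigl(1+|w|\sup_V|gb_0|\bigr)=o(|w|).
\]
It follows that $h$ is constant, which contradicts $\tau(b_0)\ne0$.

By the claim, $\mathfrak B/\mathfrak J$ has a character $\chi$ with $\chi(b_0)\ne0$. The formula $s(z)=\chi(sb_0)/\chi(b_0)$ defines a complex point $z$ of $\Spec R$. Applying $\chi$ to the absolutely convergent series $ab_0$ gives
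\[
\sum_{s'\in G\cdot s}s'(z)=\Theta(s)(\zeta),
\]
with absolute convergence. The same holds at every point of $G\cdot z$.

\medskip
\emph{Step 3. Uniqueness.}
Suppose that $z'\notin G\cdot z$ has the same property. Then
\begin{equation}\label{eq:orbits}
\sum_{g\in G}b(gz)=\sum_{g\in G}b(gz')\qquad\text{for all }b\in I,
\end{equation}
and both sums converge absolutely. Rescale $b_0$ so that $b_0(z)=1$. The stabilizer $G_z$ is finite, and only finitely many points of the two orbits satisfy $|b_0|\ge1/2$. Choose $c\in R$ with $c(z)=1$ that vanishes at all these points other than $z$. Put $b=cb_0^k$ in \eqref{eq:orbits} and let $k\to\infty$. By dominated convergence, the left side tends to $|G_z|$ and the right side tends to $0$. This is a contradiction.
\end{proof}

\section{Cusps of Wehler type hypersurfaces}

Let $X=\{F=0\}\subset\pp=(\pp^1)^m\times\pp^r$ be a Wehler type hypersurface, and let $S=\cc[x_{ki},y_j]$. For each $k$, write
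\[
F=F_{k0}\,x_{k0}^2+F_{k1}\,x_{k0}x_{k1}+F_{k2}\,x_{k1}^2 .
\]
We use the following facts from \cite{Yan22} and \cite[Sections~2 and~4]{OYZ26}. The hyperplane classes $H_1,\dots,H_{m+1}$ form a basis of $\Cl(X)$ and span $\Nef(X)$. The group $\Bir(X)$ is the free product of the covering involutions $\iota_1,\dots,\iota_m$, and the translates of $\Nef(X)$ cover $\Eff(X)$. For $L=\sum L_iH_i$,
\[
\iota_kL=L+L_k\alpha_k,\qquad
\alpha_k=-2H_k+2\sum_{l\le m,\ l\ne k}H_l+(r+1)H_{m+1}.
\]
The involution $\iota_k$ has a lift given by
\begin{equation}\label{eq:vieta}
x_{k0}\longmapsto F_{k2}/x_{k0},\qquad x_{k1}\longmapsto F_{k0}/x_{k1},
\end{equation}
with all other coordinates fixed. These lifts have order two, so they generate a subgroup $W\subset\mathcal G$ isomorphic to $\Bir(X)$.

The $\alpha_k$ are linearly independent. The group $W$ is the Weyl group of the generalized Cartan matrix with all off-diagonal entries $-2$, the simple roots being the $-\alpha_k$. By \cite[Proposition~3.12]{Kac90}, a nef class $L$ has stabilizer $W_L=\langle\iota_k\mid L_k=0\rangle$, and $wL-L$ is a nonnegative combination of the $\alpha_k$ for every $w\in W$. We take $\xi(L)=\sum L_i$. It is positive on the $H_i$ and on the $\alpha_k$, hence on $\overline{\Eff}(X)\setminus\{0\}$. For nef $L$, we get
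\begin{equation}\label{eq:tits}
\xi(wL)>\xi(L)\quad\text{unless }w\in W_L .
\end{equation}
In particular, $\xi$ has trivial stabilizer and $\Pi_\xi=\Nef(X)$.

\begin{lemma}
The group $W$ is admissible.
\end{lemma}

\begin{proof}
A lift $g_k\in\widetilde G$ of $\iota_k$ acts on each $R_{H_l}$, $l\ne k$, by a scalar, and this scalar is a root of unity. After modifying $g_k$ by a torsion element of $T$, all these scalars are $1$. Then $g_k$ is given by \eqref{eq:vieta} with both right sides multiplied by a constant $c_k$. Choose $\tau\in T$ with $\tau(\alpha_k)=c_k$ for all $k$. Then $\tau W\tau^{-1}=\langle g_1,\dots,g_m\rangle\subset\widetilde G$, and Proposition~\ref{prop:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wehler}]
Take $G=W$. By \eqref{eq:tits},
\[
\gr A=\bigoplus_{L\in\Nef(X)\cap\Lambda}R_L^{W_L}.
\]
We claim that $R_L^{W_L}=(S/F)_L$ for each nef $L$. Suppose first that $L_k>0$ for all $k\le m$. Then $W_L$ is trivial, and $H^1(\pp,\cO_\pp(L-X))=0$ by the K\"unneth formula. So $R_L=(S/F)_L$.

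Suppose now that $L_k=0$ for some $k\le m$. Then $L$ is pulled back by the generically two-to-one projection that forgets the $k$-th factor. The lift \eqref{eq:vieta} acts on $R_L$ as the deck transformation. Its invariants are the pulled-back sections, namely $S_L=(S/F)_L$. These are fixed by all of $W_L$, and the claim follows.

Thus $\gr A=S/(F)$, with all variables of degree one. The series $\Theta(x_{ki})$ and $\Theta(y_j)=y_j$ have these variables as initial forms, so they can serve as $a_1,\dots,a_N$. They embed $(Z,o)$ in $\cc^{2m+r+1}$. Since $d=2m+r$, the image is a hypersurface. Its tangent cone is $\Spec\gr A=\{F=0\}$.
\end{proof}

\section{Log canonicity of the cusp}

We return to an arbitrary dream pair. By Lemma~\ref{lem:mahler} and the finite generation of $\PsAut(X,\Delta)$, we may replace $\omega$ by a power and assume that it is invariant and that $\ell$ is even. Set
\[
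\Omega:=\omega\wedge\Bigl(\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_\rho}{t_\rho}\Bigr)^{\otimes\ell}.
\]
This is a $\mathcal G$-invariant rational $\ell$-canonical form on $\mathcal T$, homogeneous of degree zero. Its divisor on $\mathcal T$ is the pull-back of $-\ell\Delta$, so it has no zeros there. Moreover, $X\times(\pp^1)^\rho$ is log canonical with the boundary formed by $\Delta$ and the toric divisors. Hence
\begin{equation}\label{eq:logpoles}
\Omega\text{ has a pole of order at most $\ell$ at every divisorial valuation of }\Frac R .
\end{equation}

\begin{proposition}\label{prop:form}
There is a meromorphic $\ell$-canonical form $\theta$ on $(Z,o)$ such that $\Phi^*\theta=\Omega$. The divisor $B:=-\frac1\ell\divv\theta$ is effective.
\end{proposition}

\begin{proof}
For $b_1,\dots,b_d\in\Rh$, define $J(b)$ by
\[
(db_1\wedge\dots\wedge db_d)^{\otimes\ell}=J(b)\,\Omega .
\]
Expand the left side in the homogeneous components of the $b_i$. Each term is a regular $\ell$-canonical form on $\mathcal T$. Its quotient by $\Omega$ is a regular function on $\mathcal T$, that is, an element of $R$. Only finitely many terms have a given degree. So $J(b)\in\Rh$. If the $b_i$ are invariant and convergent, then so is $J(b)$, and $J(b)\in\cO$ by Proposition~\ref{prop:an}.

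For a $d$-tuple $a_I$ of the coordinates $a_i$ with $da_I\ne0$, put $\theta=(da_I)^{\otimes\ell}/J(a_I)$. Then $\Phi^*\theta=\Omega$. As $\Phi$ has generic rank $d$, the form $\theta$ does not depend on $I$. At each smooth point of $Z$ near $o$, some $a_I$ is a system of local coordinates. Since $J(a_I)$ is holomorphic, $\theta$ has no zero at that point.
\end{proof}

In particular, $\ell(K_Z+B)\sim0$. We will use inversion of adjunction, due to Kawakita \cite{Kaw07}, in its analytic form.

\begin{theorem}[{\cite[Theorem~1.1]{Fuj23}}]\label{thm:inv}
Let $Y$ be a normal complex space, $E$ a prime divisor, and $B_Y$ an effective $\qq$-divisor not containing $E$, with $K_Y+E+B_Y$ $\qq$-Cartier. If the normalization of $E$ is log canonical with the different as boundary, then $(Y,E+B_Y)$ is log canonical near $E$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
\emph{Step 1. The weighted blow-up.}
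Let $\mathfrak a_j=\{a\in\cO\mid\nu(a)\ge j\}$. For $j>0$, this ideal is primary to the maximal ideal. It is generated by the monomials in the $a_i$ of weight at least $j$, since this holds after completion. The algebra $\bigoplus_j\mathfrak a_j$ is therefore finitely generated over $\cO$. It is normal, because $\cO$ is normal and $\nu$ is a valuation.

Its $\Proj$ gives a projective modification $Y\to Z$, with $Y$ normal, which is an isomorphism away from $o$. The reduced fiber over $o$ is $E=\Proj\gr A$. By Proposition~\ref{prop:gr}, $E$ is a prime divisor. Its valuation is proportional to $\nu$, and $\cc(E)$ is the field of elements of $\xi$-degree zero in $(\Frac R)^{G_0}$.

The ring $\cc(X)[\Lambda]^{G_0}$ is graded, and each nonzero graded piece is one-dimensional over $\cc(X)^H$. It is thus a Laurent polynomial ring in $\rho$ variables over $\cc(X)^H$. So $E$ is birational to $(X/H)\times\pp^{\rho-1}$.

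\medskip
\emph{Step 2. The residue of $\theta$.}
Let $v_0\in\Frac\cO$ be a uniformizer along $E$. Choose $v_1,\dots,v_{d-1}\in\Frac\cO$ with $\nu(v_i)=0$ whose restrictions form a transcendence basis of $\cc(E)$. Write $\bar v_i=\ini(v_i)$, and put
\[
\eta=\frac{dv_0}{v_0}\wedge dv_1\wedge\dots\wedge dv_{d-1},\qquad
\bar\eta=\frac{d\bar v_0}{\bar v_0}\wedge d\bar v_1\wedge\dots\wedge d\bar v_{d-1}.
\]
The form $\eta$ generates $\cO_Y(K_Y+E)$ at a general point of $E$. Write $\theta=h\,\eta^{\otimes\ell}$ with $h\in\Frac\cO$.

The form $\bar\eta$ is nonzero, and $\Phi^*\eta=\bar\eta\,(1+O(t_1))$ at a general point of $\{t_1=0\}$. Both $\Omega$ and $\bar\eta$ are invariant under rescaling $t_1$. Comparing lowest terms in $\Phi^*\theta=\Omega$, we get $\nu(h)=0$ and $\Omega=\ini(h)\,\bar\eta^{\otimes\ell}$. Therefore $\theta$ has a pole of order exactly $\ell$ along $E$. Its residue is
\[
\theta_E=\ini(h)\,(d\bar v_1\wedge\dots\wedge d\bar v_{d-1})^{\otimes\ell},
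\qquad\text{and}\qquad
\Omega=\Bigl(\frac{d\bar v_0}{\bar v_0}\Bigr)^{\otimes\ell}\wedge\theta_E .
\]

\medskip
\emph{Step 3. Conclusion.}
The last identity shows that $\Omega$ is defined over $\cc(E)(\bar v_0)$, a subfield of finite index in $\Frac R$. In a finite extension, log discrepancies are multiplied by ramification indices. So \eqref{eq:logpoles} also holds for this subfield. Apply it to divisors of the form $D\times\mathbb G_m$, where $D$ is a prime divisor on a model of $E$. We find that $\theta_E$ has a pole of order at most $\ell$ along every such $D$.

The pull-back of $K_Z+B$ is $K_Y+E+B_Y$, where $B_Y\ge0$ is the strict transform of $B$. The different on the normalization of $E$ is $-\frac1\ell\divv\theta_E$, by \cite[Section~4.1]{Kol13}. We have just shown that it is log canonical. By Theorem~\ref{thm:inv}, $(Y,E+B_Y)$ is log canonical near the fiber $E$. Hence $(Z,B)$ is log canonical near $o$, and $E$ is a log canonical place.
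\end{proof}

\end{document}
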